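\documentclass[a4paper,UKenglish]{lipics-v2021}

\newcommand{\TimeCover}{\textsc{MinTimelineCover}}
\newcommand{\VertexCover}{\textsc{Vertex Cover}}
\newcommand{\VCLP}{\textsc{Vertex Cover above LP}}
\newcommand{\ASAT}{\textsc{Almost 2-SAT}}
\newcommand{\OCT}{\textsc{Odd Cycle Transversal}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\ag}{\mathrm{ag}}
\newtheorem{problem}{Problem}

\title{A Single-Exponential Algorithm for Temporal Graph Untangling, and a Faster One for Almost 2-SAT}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Single-Exponential Algorithm for Temporal Graph Untangling}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Fixed parameter tractability}
\keywords{Temporal graphs, vertex cover above LP, Almost 2-SAT, branching}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
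In \TimeCover{}, every vertex of a temporal graph receives one interval of activity, every temporal edge needs an active endpoint, and the total span of the intervals must be at most $k$. Dondi and Lafond solved the problem in time $O^*(2^{5k\log k})$ and asked for a single-exponential algorithm and a polynomial kernel. We answer both questions by showing that the problem is equivalent to \ASAT{}, with the same parameter. The known algorithm for \ASAT{} then gives time $O^*(2.3146^k)$, a bound that dates from 2012. We improve this bound as well, with a deterministic algorithm that runs in time $O^*(2.2341^k)$ and polynomial space. It also applies to \ASAT{}, \OCT{} and \VCLP{}.
\end{abstract}

\section{Introduction}

A temporal graph records which pairs of entities interact at each step of a discrete time domain. Rozenshtein, Tatti and Gionis~\cite{RTG} proposed to summarize such data by short periods of activity, chosen so that each interaction has an active participant. This task is called \textsc{Network Untangling}, and it is a temporal counterpart of \VertexCover{}. We study the formulation known as \TimeCover{}. Each vertex is active in one interval $[a,b]$, which costs its \emph{span} $b-a$, and the sum of the spans must be at most $k$.

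The problem is NP-hard~\cite{RTG}, even with two timestamps~\cite{FKZ} or with at most one edge per timestamp~\cite{Dondi}. It has an $O(T\log n)$-approximation for $n$ vertices and $T$ timestamps~\cite{DP}. Variants with several intervals per vertex are studied in~\cite{FKZ,HKMS}.

For the parameter $k$, Froese, Kunz and Zschoche~\cite{FKZ} reduced the case $T=2$ to \ASAT{}. Dondi and Lafond~\cite{DL} then solved the general case in time $O^*(2^{5k\log k})$, where $O^*$ suppresses factors polynomial in the input size. They used iterative compression and \textsc{Digraph Pair Cut}, and they asked whether time $O^*(c^k)$ and a polynomial kernel are possible.

For \ASAT{} itself, the running time went from $O^*(15^k)$~\cite{RO} through $O^*(9^k)$~\cite{RRS} and $O^*(4^k)$~\cite{CPPW} to the $O^*(2.3146^k)$ of Lokshtanov, Narayanaswamy, Raman, Ramanujan and Saurabh~\cite{LNRRS}. Their algorithm solves the more general problem \VCLP{}. To our knowledge it is the fastest published one, and it is the one used in~\cite{HN}. A preprint~\cite{Pre} states a Monte Carlo algorithm with base $2.25$.

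\medskip\noindent\textbf{Our contributions.}
We solve \TimeCover{} deterministically in time $O^*(2.2341^k)$ and polynomial space (Theorem~\ref{thm:main}). The proof has two parts.

First, we reduce the problem to \VCLP{} without changing the parameter. We also show that \TimeCover{}, its restriction to two timestamps, and \ASAT{} all reduce to one another with the same $k$ (Theorem~\ref{thm:equiv}). Thus the best possible base of the exponential is the same for the three problems. With known results, this yields a polynomial kernel and an $O(\sqrt{\log(nT)})$-approximation.

Second, we lower the base for \VCLP{} to $2.2341$ (Theorem~\ref{thm:vc}), which is below both bounds quoted above. The same base follows for \ASAT{} and \OCT{}. A single-exponential dependence on $k$ is optimal under the Exponential Time Hypothesis (ETH). We do not determine the best base, and in particular we do not reach $O^*(2^k)$.

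\medskip\noindent\textbf{Overview of the algorithm.}
For each vertex $v$ and each time $s<T$, consider the statements ``$v$ starts after $s$'' and ``$v$ ends by $s$''. At most one of them holds, and the span of $v$ is the number of times $s$ at which neither does. A temporal edge only forbids pairs of such statements. We therefore look for an independent set that meets all but $k$ edges of a perfect matching.

We search for it by branching, and measure progress by the \emph{gap}, which is twice the distance from the target to the LP bound. The measure and the reduction rules are those of~\cite{LNRRS}. The branching for graphs that are not cubic follows~\cite{LNRRS,HN}, and our swaps are in the spirit of the confining sets of~\cite{XN}. The worst case in~\cite{LNRRS} lowers the gap by $2$, $3$ and $3$ in three branches.

Two ideas take us further. The first is parity. In a reduced instance the gap has the parity of the number of vertices, so an instance with odd gap is never cubic and always has a cheap branching. Odd decreases are thus worth more than the usual analysis suggests. The second is a new branching for cubic graphs, in which most decreases are odd. It either forces a triangle to appear in one branch, or exploits a largest set among certain sets with few neighbours.

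\section{Preliminaries}

We write $[T]=\{1,\dots,T\}$. A \emph{temporal graph} $G$ has a set $V_B$ of $n$ \emph{base vertices}, timestamps $[T]$, and a vertex $v_t$ for each $v\in V_B$ and $t\in[T]$. Its \emph{temporal edges} have the form $u_tv_t$ with $u\ne v$. As in~\cite{DL}, the $nT$ vertices are part of the input.

\begin{definition}
A \emph{temporal cover} of $G$ assigns to each $v\in V_B$ integers $1\le a_v\le b_v\le T$ such that $t\in[a_u,b_u]\cup[a_v,b_v]$ for every temporal edge $u_tv_t$. Its \emph{span} is $\sum_v(b_v-a_v)$. The minimum span is denoted by $\opt(G)$.
\end{definition}

\begin{problem}[\TimeCover{}]\ \\
\textbf{Input:} A temporal graph $G$ and an integer $k$.\\
\textbf{Question:} Is $\opt(G)\le k$?
\end{problem}

\ASAT{} asks whether deleting at most $k$ clauses makes a given 2-CNF formula satisfiable; clauses may be repeated. \OCT{} asks whether deleting at most $k$ vertices makes a given graph bipartite.

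Let $H$ be a simple undirected graph. We write $N(Z)$ and $N[Z]$ for the open and closed neighbourhoods of $Z\subseteq V(H)$. A \emph{maximum set} is an independent set of the largest size $\alpha(H)$. A \emph{pentagon} is a cycle of length five. The \emph{surplus} of an independent set $Z$ is
\[
\sigma(Z)=|N(Z)|-|Z|.
\]
Let $\df(H)=-\min_Z\sigma(Z)$, where $Z$ ranges over all independent sets, including $\emptyset$.

The LP relaxation of \VertexCover{} has a half-integral optimal solution, which can be found in polynomial time~\cite{NT}. Equivalently, its value is $\lambda(H)=(|V(H)|-\df(H))/2$, and an independent set of minimum surplus can be found in polynomial time.

\begin{problem}[\VCLP{}]\ \\
\textbf{Input:} A graph $H$ and an integer $q$. The parameter is $\mu=q-\lambda(H)$.\\
\textbf{Question:} Does $H$ have a vertex cover of size at most $q$?
\end{problem}

We work with the complement of the cover. An \emph{instance} $(H,h)$ asks whether $\alpha(H)\ge h$, and its \emph{gap} is the integer
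\[
g=|V(H)|+\df(H)-2h.
\]
For $h=|V(H)|-q$ we have $g=2\mu$. An instance with $g<0$ is a no-instance. An instance with $g\ge0$ and no vertices is a yes-instance.

Given an independent set $A$, a set $Z$ is \emph{$A$-tight} if it has minimum surplus among the independent supersets of $A$. These supersets are the sets $A\cup Y$ with $Y$ independent in $H-N[A]$, and $\sigma(A\cup Y)=\sigma(A)+\sigma_{H-N[A]}(Y)$. So an $A$-tight set can be found in polynomial time. By repeatedly trying to include one more vertex, we can also find an inclusion-wise maximal $A$-tight set.

\section{A Single-Exponential Algorithm}

The algorithm has two parts:
\begin{enumerate}
\item a reduction from \TimeCover{} to an instance with gap $2k$;
\item a branching algorithm for instances of small gap.
\end{enumerate}

\subsection*{Reducing to \VCLP{}}

Given a temporal graph $G$, we construct a graph $H(G)$ as follows.
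\begin{enumerate}
\item For each $v\in V_B$ and $s\in[T-1]$, create vertices $L_{v,s}$ and $R_{v,s}$. They stand for $a_v>s$ and $b_v\le s$, respectively.
\item Join $L_{v,s}$ to $R_{v,s'}$ whenever $s'\le s$.
\item Let $O(v,t)=\{L_{v,s}:s\ge t\}\cup\{R_{v,s}:s<t\}$. For each temporal edge $u_tv_t$, join every vertex of $O(u,t)$ to every vertex of $O(v,t)$.
\end{enumerate}
The edges $L_{v,s}R_{v,s}$ form a perfect matching $M$ of size $n(T-1)$.

\begin{lemma}\label{lem:construct}
We have $\opt(G)=|M|-\alpha(H(G))$. Moreover, an independent set $I$ of $H(G)$ yields, in polynomial time, a temporal cover of span at most $|M|-|I|$.
\end{lemma}

\begin{proof}
Given a temporal cover, let $I$ consist of the $L_{v,s}$ with $s<a_v$ and the $R_{v,s}$ with $s\ge b_v$. It contains no edge of Step~2, since $a_v\le b_v$. It meets $O(v,t)$ only if $t\notin[a_v,b_v]$, so it contains no edge of Step~3. Each $v$ contributes $(a_v-1)+(T-b_v)=T-1-(b_v-a_v)$ vertices. Hence $|I|$ is $|M|$ minus the span.

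Conversely, let $I$ be independent, and define
\[
a_v=1+\max(\{0\}\cup\{s:L_{v,s}\in I\}),\qquad b_v=\min(\{T\}\cup\{s:R_{v,s}\in I\}).
\]
Step~2 gives $a_v\le b_v$. If $t\notin[a_v,b_v]$, then $I$ meets $O(v,t)$. By Step~3, this cannot happen for both ends of a temporal edge, so we have a temporal cover. Each $v$ contributes at most $T-1-(b_v-a_v)$ vertices to $I$, which gives the bound on the span.
\end{proof}

A graph with a perfect matching has no independent set of negative surplus. Hence the instance $(H(G),|M|-k)$ has gap exactly $2k$.

\subsection*{Reduction Rules and Branching}

We modify maximum sets in two ways. First, suppose that $I$ is a maximum set and that $v\notin I$ has at most one neighbour in $I$. Then it has exactly one, and replacing that neighbour by $v$ gives a maximum set. We say that $v$ is \emph{swapped into} $I$.

The second way is a standard exchange argument~\cite{NT,LNRRS}, which we need in a quantitative form. The \emph{agreement} of $I$ with an independent set $Z$ is
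\[
\ag(I,Z)=|N(Z)\setminus I|-|Z\cap I|.
\]

\begin{lemma}\label{lem:exchange}
Let $I$ be a maximum set and let $Z$ be independent.
\begin{enumerate}
\item We have $\ag(I,Z)\ge\sigma(I\cap Z)$ and $|I\cap N[Z]|=|Z|+\sigma(Z)-\ag(I,Z)$.
\item If $\ag(I,Z)\ge\sigma(Z)$, then some maximum set contains $Z$.
\item If $Z$ is $A$-tight and $A\subseteq I$, then some maximum set contains $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (1) holds because $N(I\cap Z)\subseteq N(Z)\setminus I$, and the equality is a direct count. In (2) we get $|I\cap N[Z]|\le|Z|$, so $(I\setminus N[Z])\cup Z$ is a maximum set. In (3) we have $A\subseteq I\cap Z$, so $\sigma(I\cap Z)\ge\sigma(Z)$ and (2) applies.
\end{proof}

A graph, or an instance, is \emph{reduced} if every non-empty independent set has surplus at least $2$. A reduced graph has minimum degree at least $3$ and satisfies $\df(H)=0$. Therefore
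\begin{equation}\label{eq:parity}
g\equiv|V(H)|\pmod 2\qquad\text{for every reduced instance.}
\end{equation}
Part (1) of the next lemma is due to~\cite{LNRRS}. Both parts are proved in the Appendix.

\begin{lemma}\label{lem:reduce}
Let $(H,h)$ be an instance with gap $g$.
\begin{enumerate}
\item An equivalent reduced instance with gap at most $g$ can be computed in polynomial time.
\item Suppose that every non-empty independent set of $H$ has surplus at least $1$, and that $H$ has a pentagon through a vertex of degree $2$ whose neighbours are non-adjacent. Then the reduced instance can be chosen to have gap at most $g-1$ or to contain a triangle.
\end{enumerate}
\end{lemma}

Let $(H,h)$ be a reduced instance with gap $g$. A \emph{branching with vector} $(d_1,\dots,d_j)$ is a list of $j$ instances, with gaps at most $g-d_1,\dots,g-d_j$, such that $(H,h)$ is a yes-instance if and only if one of them is. We allow entries of the list to be missing.

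We describe branchings through \emph{branches} $(A,B)$, where $A$ is independent and $B$ is disjoint from $A$. We write $(A)$ for $(A,\emptyset)$. The branch produces the instance $(H-(N[A]\cup B),\,h-|A|)$. A maximum set \emph{fits} the branch if it contains $A$ and avoids $B$. A list of branches is \emph{exhaustive} if some maximum set fits one of them, and in this case it is a branching.

The \emph{drop} of a branch is the decrease of the gap. Since $\df(H)=0$, it equals $|N(A)\cup B|-|A|-\df(H-(N[A]\cup B))$, that is,
\begin{equation}\label{eq:drop}
\min\{\sigma(Z)+|B\setminus N(Z)| \;:\; Z\text{ independent},\ A\subseteq Z,\ Z\cap B=\emptyset\}.
\end{equation}
In particular, the drop of $(A)$ is the surplus of an $A$-tight set, which is at least $2$ if $A\ne\emptyset$. The drop of $(\emptyset,B)$ is at least $\min\{|B|,2\}$.

\begin{definition}
A non-empty reduced graph is \emph{hard} if it is cubic, has no triangle, and each of its independent sets with at least two vertices has surplus at least $3$.
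\end{definition}

\begin{lemma}\label{lem:easy}
If $H$ is non-empty, reduced and not hard, then a branching with vector $(2,2)$ or $(1,3)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Suppose that a $\{v\}$-tight set contains a vertex $w\ne v$. By Lemma~\ref{lem:exchange}(3), if no maximum set contains $w$, then none contains $v$. So the branches $(\{w\})$ and $(\emptyset,\{v,w\})$ are exhaustive, with vector $(2,2)$.

We may now assume that, for each $v$, the only $\{v\}$-tight set is $\{v\}$. If some $v$ has degree at least $4$, then $(\emptyset,\{v\})$ and $(\{v\})$ have drops at least $1$ and $3$.

Otherwise $H$ is cubic, and independent sets with at least two vertices have surplus at least $3$. As $H$ is not hard, some vertex $v$ lies in a triangle. Let $w$ be the neighbour of $v$ outside that triangle. If a maximum set avoids $v$ and $w$, then $v$ can be swapped into it. So $(\{v\})$ and $(\{w\})$ are exhaustive, with vector $(2,2)$.
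\end{proof}

\subsection*{Branching on Hard Graphs}

In this part $H$ is hard. It has no cycle of length $4$, since two opposite vertices of such a cycle would form an independent set of surplus at most $2$. So its girth is at least $5$. By~\eqref{eq:drop}, the following branches have drop at least $3$:
\begin{equation}\label{eq:three}
(A)\ \text{ with }|A|\ge2,\qquad\text{and}\qquad(\{v\},\{w\})\ \text{ with }w\notin N[v].
\end{equation}
For the second kind, the set $Z=\{v\}$ has value $2+1$ in~\eqref{eq:drop}, and larger sets have surplus at least $3$.

\begin{lemma}\label{lem:pentagons}
If two pentagons of $H$ share an edge, then a branching with vector $(3,3,4,4)$ or $(3,3,3,5)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $C=v_1v_2v_3v_4v_5$ be one of the two pentagons, with indices modulo $5$. Let $u_i$ be the third neighbour of $v_i$. By the girth, the $u_i$ are distinct and lie outside $C$, and $u_i$ is not adjacent to $u_{i+1}$.

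If $u_iu_{i+2}$ is an edge for every $i$, then these ten vertices form a component. Let $A$ be a maximum set of that component. The single branch $(A)$ is exhaustive and has drop at least $3$, and we are done.

Otherwise we relabel $C$ and find a pentagon $D$ and an index $j\in\{3,4\}$ such that
\begin{equation}\label{eq:D}
D\cap N[u_1]=\emptyset\qquad\text{and}\qquad v_2,v_j,u_j\in D.
\end{equation}
\begin{itemize}
\item Suppose that some pair $u_iu_{i+2}$ is an edge. The five such pairs form the cyclic sequence $u_2,u_4,u_1,u_3,u_5$, in which some edge is next to a non-edge. After rotating and reflecting $C$, we may assume that $u_2u_4$ is an edge and $u_1u_4$ is not. Take $D=v_2v_3v_4u_4u_2$ and $j=4$.
\item Suppose that no pair $u_iu_{i+2}$ is an edge. The second pentagon contains a path of length at least two whose ends are on $C$ and whose other vertices are not. The $u_i$ are distinct and pairwise non-adjacent, so this path has length $4$. After rotating $C$, the second pentagon is thus $D=v_2v_3u_3mu_2$ for some vertex $m$. As $m$ has degree $3$, it is not adjacent to both $u_1$ and $u_4$. After reflecting, it is not adjacent to $u_1$. Take $j=3$.
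\end{itemize}
In both cases~\eqref{eq:D} holds. Consider the branches
\[
(\{u_1\}),\qquad(\{v_j\},\{u_1\}),\qquad(\{u_j\},\{u_1\}).
\]
We show that they are exhaustive for $j=3$; the argument for $j=4$ is its mirror image. If they are not, then every maximum set avoids $u_1$, $v_3$ and $u_3$. Let $I$ be one. Since $v_3$ cannot be swapped in, we have $v_2,v_4\in I$, and so $v_1,v_5\notin I$. Now $v_2$ is the only neighbour of $v_1$ in $I$. We can swap in $v_1$ and then $v_3$, a contradiction.

The last two branches have drop at least $3$, by~\eqref{eq:three} and~\eqref{eq:D}. The first has drop $2$ and produces $H'=H-N[u_1]$. Every non-empty independent set $Y$ of $H'$ satisfies $\sigma_{H'}(Y)=\sigma(Y\cup\{u_1\})-2\ge1$. The pentagon $D$ lies in $H'$, where $v_2$ has degree $2$ and non-adjacent neighbours.

Apply Lemma~\ref{lem:reduce}(2) to this instance. If its gap decreases, the overall vector is $(3,3,3)$. Otherwise the reduced graph has a triangle and is not hard, so we branch on it by Lemma~\ref{lem:easy}. This replaces the drop $2$ by $(4,4)$ or by $(3,5)$.
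\end{proof}

For an edge $e=uv$, let $W_e=N(\{u,v\})$. By the girth, this is an independent set of four vertices. We use the following immediate fact.

\begin{observation}\label{obs:edge}
If a maximum set $I$ avoids both ends of $e$ and does not contain $W_e$, then an end of $e$ can be swapped into $I$.
\end{observation}

\begin{lemma}\label{lem:sparse}
If no two pentagons of $H$ share an edge, then a branching with vector $(2,3,5,5)$, $(1,3)$ or $(3,3,3,5)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $e=uv$ be an edge. Each vertex of $W_e$ has two neighbours outside $\{u,v\}$. By the girth, two of these eight neighbours can coincide only by closing a pentagon through $e$. This happens at most once, so $\sigma(W_e)\ge2+7-4=5$.

For each edge $e$, fix an inclusion-wise maximal $W_e$-tight set $Z_e$. Then $\sigma(Z_e)\ge3$, and if $\sigma(Z_e)\le4$ then $Z_e\ne W_e$. Both ends of $e$ lie in $N(Z_e)$, and a vertex of $Z_e\setminus W_e$ is adjacent to neither of them. We distinguish three cases.

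\medskip\noindent\emph{Case 1: $\sigma(Z_e)\ge5$ for every edge $e$.}
Let $u$ be a vertex with neighbours $a,b,c$. The branches
\[
(\{u\}),\qquad(\{a,b\}),\qquad(W_{ua}),\qquad(W_{ub})
\]
have drops at least $2,3,5,5$. Suppose that no maximum set fits the first two, and let $I$ be a maximum set. Since $u$ cannot be swapped in, $I$ contains two of $a,b,c$. By the symmetry between $a$ and $b$, assume that $b,c\in I$ and $a\notin I$. Swapping in $a$ would give a maximum set that contains $a$ and $b$. So $a$ has two neighbours in $I$, and $W_{ua}\subseteq I$.

\medskip\noindent\emph{Case 2: $\sigma(Z_e)=3$ for some edge $e$.}
Choose $x\in Z_e\setminus W_e$. The branches $(\emptyset,\{x\})$ and $(Z_e)$ have drops at least $1$ and $3$. By Lemma~\ref{lem:exchange}(2), it suffices to show that $\ag(I,Z_e)\ge3$ for each maximum set $I$ containing $x$.

If $|I\cap Z_e|\ge2$, this follows from Lemma~\ref{lem:exchange}(1). Otherwise $I\cap Z_e=\{x\}$. Then $N(Z_e)\setminus I$ contains the three neighbours of $x$ and an end of $e$, so the agreement is at least $4-1=3$.

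\medskip\noindent\emph{Case 3: the minimum of $\sigma(Z_e)$ is $4$.}
Among the edges $e=uv$ with $\sigma(Z_e)=4$, choose one with $|Z_e|$ as large as possible, and put $W=Z_e$.

Some $x\in W\setminus W_e$ and some $p\in W_e$ have a common neighbour $y$. Indeed, otherwise $\sigma(W)=\sigma(W_e)+\sigma(W\setminus W_e)\ge7$. Assume that $p$ is adjacent to $v$. As $x$ is not adjacent to $v$, we have $y\ne v$. Let $f=yp$ and $Z=Z_f$. Then $x,v\in W_f\subseteq Z$.

Our first three branches are
\[
(\{x,p\}),\qquad(\{u\},\{x\}),\qquad(\{v\},\{x\}),
\]
and each has drop at least $3$ by~\eqref{eq:three}. If $\sigma(Z)\ge5$, the fourth branch is $(Z)$. If $\sigma(Z)=4$, let
\[
Z^+=Z\cup(N(W)\setminus N(Z)).
\]
The fourth branch is then $(Z^+)$, and it is omitted unless $Z^+$ is independent and different from $Z$. By the maximality of $Z$, every independent proper superset of $Z$ has surplus greater than $\sigma(Z)$. So the fourth branch always has drop at least $5$.

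Suppose that no maximum set fits the first three branches. We show that one fits the fourth.

No maximum set contains $W$, because $x,p\in W$. By Lemma~\ref{lem:exchange}(3), none contains $W_e$. If a maximum set avoided $x$, it would also avoid $u$ and $v$. By Observation~\ref{obs:edge}, we could swap in $u$ or $v$ and obtain a maximum set that fits the second or third branch. Hence every maximum set contains $x$, and therefore avoids $y$ and $p$. By Observation~\ref{obs:edge}, every maximum set contains $W_f$. By Lemma~\ref{lem:exchange}(3), some maximum set $I$ contains $Z$. This finishes the proof if $\sigma(Z)\ge5$.

Assume that $\sigma(Z)=4$, so that $|Z|\le|W|$ by the choice of $e$. Since no maximum set contains $W$, Lemma~\ref{lem:exchange}(2) gives $\ag(I,W)\le3$. Partition $W\cap I$ and $N(W)\setminus I$ into
\begin{align*}
J_0&=W\cap Z, & J_1&=(W\cap I)\setminus Z,\\
S_0&=N(W)\cap N(Z), & S_1&=N(W)\setminus(I\cup N(Z)).
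\end{align*}
Then $\ag(I,W)=(|S_0|-|J_0|)+(|S_1|-|J_1|)$.

We claim that $|S_0|-|J_0|\ge3$. We have $x\in J_0$ and $N(J_0)\subseteq S_0$, so the claim follows from $\sigma(J_0)\ge3$ when $|J_0|\ge2$. When $J_0=\{x\}$, the set $S_0$ contains the three neighbours of $x$. It also contains $u$, since $u\in N(W)$ and $v\in Z$. As $u\notin N(x)$, the claim follows.

Consequently $|S_1|\le|J_1|$. If $J_1\ne\emptyset$, then $Z\cup J_1\subseteq I$ is an independent proper superset of $Z$. Its surplus exceeds $\sigma(Z)$, so
\[
|S_1|\ge|N(J_1)\setminus N(Z)|>|J_1|,
\]
a contradiction. Hence $J_1=S_1=\emptyset$, which means that $I\cap N[W]\subseteq Z^+\subseteq I$. Finally, Lemma~\ref{lem:exchange}(1) gives
\[
|Z^+|\ge|I\cap N[W]|=|W|+4-\ag(I,W)>|W|\ge|Z|.
\]
So $Z^+$ is independent and differs from $Z$, and $I$ fits the fourth branch.
\end{proof}

\subsection*{Wrapping up}

The vectors for hard graphs would not give our bound if each were analysed separately. We use the fact that they occur only when the gap is even.

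\begin{theorem}\label{thm:vc}
\VCLP{} can be solved deterministically in time $O^*(2.2341^{\mu})$ and polynomial space.
\end{theorem}

\begin{proof}
Given an instance, we reduce it by Lemma~\ref{lem:reduce}(1). We answer no if the gap is now negative, and otherwise we answer yes if the graph is empty. In all other cases we recurse on the branching given by Lemma~\ref{lem:easy}, \ref{lem:pentagons} or~\ref{lem:sparse}. Each call takes polynomial time and passes on smaller graphs, so it remains to count the leaves of the recursion.

Let $\gamma=2.2341$, $\rho=\sqrt\gamma$, $\beta=1/\gamma$ and $\kappa=\rho^{-1}+\rho^{-3}$. Then $\kappa^2=\beta(1+\beta)^2<0.94$. Define
\[
\varphi(g)=\begin{cases}\rho^g&\text{if $g$ is even,}\\ \kappa\rho^g&\text{if $g$ is odd.}\end{cases}
\]
This function is increasing, because $\kappa\rho=1+\beta>1$ and $\rho/\kappa>1$.

A cubic graph has an even number of vertices. By~\eqref{eq:parity}, a reduced instance with odd gap is therefore not hard, and it uses the vector $(2,2)$ or $(1,3)$. The table lists all vectors that can occur.
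\begin{center}
\begin{tabular}{lll}
\hline
Gap $g$ & Vector & $\sum_i\varphi(g-d_i)/\varphi(g)$\\
\hline
any & $(2,2)$ & $2\beta<0.9$\\
odd & $(1,3)$ & $(\rho^{-1}+\rho^{-3})/\kappa=1$\\
even & $(1,3)$ & $\kappa^2<0.94$\\
even & $(3,3,4,4)$ & $2\beta^2(2+\beta)<0.99$\\
even & $(2,3,5,5)$ & $\beta+\beta^2(1+\beta)(1+2\beta)<0.998$\\
even & $(3,3,3,5)$ & $\beta^2(1+\beta)(3+\beta)<0.99992$\\
\hline
\end{tabular}
\end{center}

We show by induction on $g\ge-5$ that an instance with gap at most $g$ produces at most $\varphi(g)/\varphi(-5)$ leaves. This is clear if the call is a leaf, which includes all $g<0$. Otherwise the reduced instance has a gap $g'$ with $0\le g'\le g$, and its vector has entries $1\le d_i\le5$. By induction and the table, the number of leaves is at most
\[
\sum_i\frac{\varphi(g'-d_i)}{\varphi(-5)}\le\frac{\varphi(g')}{\varphi(-5)}\le\frac{\varphi(g)}{\varphi(-5)}.
\]
The initial gap is $2\mu$, so there are $O(\gamma^\mu)$ leaves.
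\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
\TimeCover{} can be solved deterministically in time $O^*(2.2341^k)$ and polynomial space.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:construct}, we have $\opt(G)\le k$ if and only if $(H(G),|M|-k)$ is a yes-instance. This instance is built in polynomial time and has gap $2k$, so Theorem~\ref{thm:vc} applies with $\mu=k$.
\end{proof}

The next theorem shows that nothing is lost by passing through \ASAT{}. It and its corollary are proved in the Appendix.

\begin{theorem}\label{thm:equiv}
The problems \TimeCover{}, \TimeCover{} with $T=2$, and \ASAT{} reduce to one another in polynomial time, without changing $k$.
\end{theorem}

\begin{corollary}\label{cor:all}
The following hold.
\begin{enumerate}
\item \ASAT{} and \OCT{} can be solved in time $O^*(2.2341^k)$.
\item Under ETH, \TimeCover{} cannot be solved in time $O^*(2^{o(k)})$, even for $T=2$.
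\item \TimeCover{} has a polynomial kernel with two timestamps.
\item \TimeCover{} has a randomized polynomial-time $O(\sqrt{\log(nT)})$-approximation.
\end{enumerate}
\end{corollary}

\section{Conclusion}

We have solved \TimeCover{} in time $O^*(2.2341^k)$ and shown that its best exponential base is that of \ASAT{}. Three questions remain: (1) whether these problems can be solved in time $O^*(2^k)$, for which our vector $(1,3)$ is already too weak; (2) whether odd gaps admit a better branching, which would lower our base through the value of $\kappa$; and (3) how small a kernel for \TimeCover{} can be.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:reduce}}

\begin{proof}
(1) By computing a $\{v\}$-tight set for every $v$, we find a set $Z$ of minimum surplus among the non-empty independent sets. While $\sigma(Z)\le1$, we apply one of three rules, each of which removes vertices.

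\medskip\noindent\emph{Rule 1: $\sigma(Z)\le0$.}
Then $Z$ is $\emptyset$-tight, so some maximum set contains it by Lemma~\ref{lem:exchange}(3). Pass to $(H-N[Z],h-|Z|)$. By the minimality of $\sigma(Z)$, we have $\df(H-N[Z])=0$. We removed $2|Z|-\df(H)$ vertices, so the gap is unchanged.

\medskip
For the other two rules, $\sigma(Z)=1$ and $\df(H)=0$. Some maximum set contains $Z$ or $N(Z)$. Indeed, let $I$ be a maximum set that does not contain $N(Z)$. Then $\ag(I,Z)\ge1$, by definition if $I\cap Z=\emptyset$ and by Lemma~\ref{lem:exchange}(1) otherwise. So Lemma~\ref{lem:exchange}(2) applies.

\medskip\noindent\emph{Rule 2: $\sigma(Z)=1$ and $N(Z)$ contains an edge.}
Some maximum set contains $Z$, and we pass to $(H-N[Z],h-|Z|)$. Again $\df(H-N[Z])=0$. We removed $2|Z|+1$ vertices, so the gap decreases by $1$.

\medskip\noindent\emph{Rule 3: $\sigma(Z)=1$ and $N(Z)$ is independent.}
Obtain $H'$ by deleting $Z$ and merging $N(Z)$ into one vertex $z$, and pass to $(H',h-|Z|)$.

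A maximum set of $H$ that contains $Z$ or $N(Z)$ gives an independent set of $H'$ with $|Z|$ fewer vertices. Conversely, an independent set $Y$ of $H'$ extends to $(Y\setminus\{z\})\cup N(Z)$ if $z\in Y$, and to $Y\cup Z$ otherwise. Hence $\alpha(H')=\alpha(H)-|Z|$.

A non-empty independent set $Y$ of $H'$ has the same surplus as a non-empty independent set of $H$. This set is $(Y\setminus\{z\})\cup N(Z)$ if $z\in Y$, it is $Y\cup Z$ if $z\in N(Y)$, and it is $Y$ otherwise. So all non-empty independent sets of $H'$ have surplus at least $1$. In particular $\df(H')=0$. Since $H'$ has $2|Z|$ fewer vertices, the gap is unchanged.

\medskip
(2) First apply Rule~3 to the given vertex of degree $2$. This turns the pentagon into a triangle. Rule~3 keeps all surpluses of non-empty sets at least $1$, so Rule~1 cannot apply before Rule~2 has been used. If Rule~2 is ever used, the gap decreases. Otherwise only Rule~3 is used, and it preserves triangles. Indeed, as $Z$ and $N(Z)$ are both independent, a triangle has no vertex in $Z$ and at most one in $N(Z)$.
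\end{proof}

\subsection*{Proof of Theorem~\ref{thm:equiv}}

\begin{proof}
Consider the following auxiliary problem: given a graph $H$ with a perfect matching $M$, decide whether $\alpha(H)\ge|M|-k$. We may assume that $k\le|M|$. Lemma~\ref{lem:construct} reduces \TimeCover{} to this problem.

We next reduce the auxiliary problem to \TimeCover{} with $T=2$. Label the two ends of each edge of $M$ by $1$ and $2$. Suppose that an edge $xy\notin M$ has $x$ labelled $1$ and $y$ labelled $2$. Replace it by a path $xx'y'y$, label $x'$ by $1$ and $y'$ by $2$, and add $x'y'$ to $M$. Subdividing an edge twice increases $\alpha$ by exactly one, so $|M|-\alpha(H)$ is unchanged.

After all replacements, each edge outside $M$ has two ends with the same label. Let $G$ have one base vertex for each edge of $M$. For each edge outside $M$ with both ends labelled $t$, add a temporal edge at time $t$ between the two corresponding base vertices. For $T=2$ we have $O(v,1)=\{L_{v,1}\}$ and $O(v,2)=\{R_{v,1}\}$, so $H(G)$ is isomorphic to $H$. Lemma~\ref{lem:construct} gives $\opt(G)=|M|-\alpha(H)$.

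The equivalence of the auxiliary problem and \ASAT{} is known (see~\cite{RRS}), and we recall it. Given a formula, write each unit clause with its literal twice, and create a vertex for each occurrence of a literal. Join the two occurrences in each clause, which gives $M$, and join all pairs of complementary occurrences. Then $\alpha(H)$ is the maximum number of clauses that can be satisfied simultaneously.

Conversely, given $(H,M,k)$, use one variable for each vertex. Take $k+1$ copies of $\neg x\vee\neg y$ for each edge $xy$, and one clause $x\vee y$ for each $xy\in M$. An assignment violates at most $k$ clauses exactly when its true variables form an independent set that meets all but at most $k$ edges of $M$.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:all}}

\begin{proof}
(1) For \ASAT{}, combine Theorems~\ref{thm:main} and~\ref{thm:equiv}. For \OCT{}, use the reduction of~\cite{FKZ}, which places the input graph at each of two timestamps. The intervals $[1,1]$ and $[2,2]$ correspond to the two colour classes, and $[1,2]$ corresponds to a deleted vertex.

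(2) Under ETH, \VertexCover{} with solution size $k$ has no $O^*(2^{o(k)})$ algorithm~\cite[Chapter~14]{Book}. It reduces to \ASAT{} with the same $k$: take a clause $\neg x$ for each vertex and $k+1$ copies of $x\vee y$ for each edge. Now apply Theorem~\ref{thm:equiv}.

(3) \ASAT{} has a randomized polynomial kernel~\cite{KW}. Koana and Kumabe derandomize it; see the statement following Theorem~1.1 of~\cite{KK}. By Theorem~\ref{thm:equiv}, we can reduce to \ASAT{}, apply either kernel, and reduce back to two timestamps.

(4) For a 2-CNF formula with $N$ variables, the minimum number of violated clauses can be approximated within a factor $O(\sqrt{\log N})$ in randomized polynomial time~\cite{ACMM}. Build the formula from the last proof for $H(G)$, with $|M|+1$ copies in place of $k+1$. It has $2n(T-1)$ variables and optimum $\opt(G)$.

Suppose that the approximate assignment violates $r$ clauses. If $r\le|M|$, its true variables form an independent set of size $|M|-r$, and Lemma~\ref{lem:construct} gives a temporal cover of span at most $r$. Otherwise, assigning $[1,T]$ to every base vertex gives span $|M|<r$.
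\end{proof}

\end{document}
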